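\documentclass[11pt, reqno]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\newcommand\PP{\mathbb{P}}
\newcommand\CC{\mathbb{C}}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cO{\mathcal{O}}
\newcommand\cU{\mathcal{U}}

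\title[Intermediate Jacobians in a Beauville--Mukai system]{A short proof of Mattei's theorem on the intermediate Jacobian fibration of a cubic fourfold containing a plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mattei showed that the intermediate Jacobian fibration of a general cubic fourfold containing a plane maps quasi-finitely onto a Lagrangian subfibration of a Beauville--Mukai system. We give a short proof, which also shows that the map is an embedding. It rests on the infinitesimal action of the Jacobian by tensor product and on the adjugate of a symmetric $4\times 4$ matrix.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We work over $\CC$. A \textit{Lagrangian fibration} on a holomorphic symplectic variety is a proper surjective morphism with connected fibres whose general fibre is Lagrangian. Two examples concern us. The first is the \textit{Beauville--Mukai system} \cite{Muk,Bea91}, a moduli space of one-dimensional sheaves on a K3 surface, fibred over the linear system of their supports. The second is the family $\cJ$ of intermediate Jacobians of the smooth hyperplane sections of a cubic fourfold $X\subset\PP^5$. It is Lagrangian by Donagi and Markman \cite{DM}, and has a hyperk\"ahler compactification by Laza, Sacc\`a and Voisin \cite{LSV,Sac}.

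Mattei \cite[Thm.~4.2]{Mat} connected the two when $X$ is a general cubic containing a plane $P$. Projection from $P$ turns $X$ into a quadric bundle, with discriminant sextic $D_6\subset\PP^2$, and each smooth section $X\cap H$ into a conic bundle, with discriminant quintic $D_H$. Let $\cU\subset(\PP^5)^\vee$ be the locus where $X\cap H$ and $D_H$ are smooth. We prove Mattei's theorem in the following form.

\begin{theorem*}[= Theorem \ref{ThmMain}]
Assume that $X$ and $D_6$ are smooth, and let $(S,H_S)$ be the K3 double plane branched along $D_6$. Then $\cU$ is open and dense, and we have a commutative square
\[
\begin{tikzcd}
\cJ \ar[r,"f"] \ar[d] & M\coloneqq M_S(0,5H_S,-10) \ar[d] \\
\cU \ar[r,"i"] & \PP^{26}
\end{tikzcd}
\]
with the following properties:
\begin{enumerate}[label=(\roman*)]
\item both vertical maps are Lagrangian fibrations;
\item $f$ and $i$ are locally closed embeddings, in particular quasi-finite;
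\item $f(\cJ)$ is a smooth symplectic subvariety of the smooth locus of $M$.
\end{enumerate}
\end{theorem*}

\begin{remark}
The open set of hyperplanes used in \cite[Thm.~4.2]{Mat} is defined in \cite[\S4.2]{Mat} and is contained in our $\cU$. There, $f$ and $i$ are shown to be quasi-finite, and the injectivity of $i$ is left open \cite[Question~3]{Mat}. As a complement, we extend the theorem to all smooth hyperplane sections in Proposition \ref{PropAll}.
\end{remark}

The map $f$ is Mattei's. The intermediate Jacobian of $X\cap H$ is the Prym variety of a double cover $C_H\to D_H$, the curve $C_H$ normalizes the preimage of $D_H$ in $S$, and $f$ pushes line bundles forward to $S$. What we simplify is the proof of its properties, in two places.

The first is nondegeneracy. In \cite{Mat}, one proves that the curves on $S$ are nodal and describes the tangent spaces of their compactified Jacobians. With a result of Matsushita on singular fibres, this yields a symplectic variety over a Severi variety, in which the Prym fibration is then identified with part of the fixed locus of a symplectic involution. We use instead one formula for the Mukai form $\sigma$:
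\[
\sigma(a_F,v)=\langle a,d\pi(v)\rangle .
\]
Here $\pi$ is the support map, $a_F$ is the deformation of a sheaf $F$ obtained by tensoring with an infinitesimal line bundle $a$ on its support, and $\langle\ ,\ \rangle$ is a perfect pairing. The formula is easy over smooth curves and extends by continuity, so the singularities of the curves never have to be examined. It gives the following criterion.

\begin{theorem*}[see Theorem \ref{ThmCriterion}]
Let $S$ be a K3 surface with an anti-symplectic involution. Let $U$ be a smooth locally closed subvariety of a linear system, consisting of invariant integral curves that admit a simultaneous normalization. If the Prym varieties of the normalizations have dimension $\dim U$, they form a Lagrangian subfibration of a Beauville--Mukai system.
\end{theorem*}

The second is quasi-finiteness, which \cite[Prop.~5.1]{Mat} deduces from the Torelli theorem for cubic threefolds and the maximal variation of hyperplane sections. We write the equation of $D_H$ as a quadratic expression in the equation of $H$. The associated bilinear map has no zero divisors, and so $i$ is an embedding.

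Both tools are known. The formula is an instance of the duality between a group acting on a Lagrangian fibration and the cotangent bundle of the base; see Arinkin--Fedorov \cite{AF} and de Cataldo--Rapagnetta--Sacc\`a \cite[Lemma~2.3.1]{dCRS}. The quadratic expression is Hesse's bordered determinant; see \cite[\S4.1]{Dol}. We prove what we need of each. The proof of the main theorem quotes only the classical facts (M1)--(M3) of \S\ref{SecJac} and (Q), (C) of \S\ref{SecSetup}, and no result of \cite{Mat}.

\subsection*{Structure of the paper}
The formula is proved in \S\ref{SecJac} and the criterion in \S\ref{SecSub}. In \S\ref{SecSetup} we recall the geometry of the cubic and state Theorem \ref{ThmMain}, whose proof is in \S\ref{SecProof}. Complements and related work are in \S\ref{SecQuestions}.

\section{Compactified Jacobians and the Mukai form}\label{SecJac}

\subsection{General results}

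Let $S$ be a polarized K3 surface with symplectic form $\sigma_S$, and let $B=|\Gamma_0|\simeq\PP^g$ be the linear system of a smooth connected curve of genus $g\geq 1$. Let $M=M_S(0,[\Gamma_0],\chi)$ be the moduli space of semistable sheaves and $\pi\colon M\to B$ the support map. Write $B^\circ\subset B$ for the open set of integral curves and $M^\circ=\pi^{-1}(B^\circ)$. The fibre over $\Gamma\in B^\circ$ is a compactified Jacobian: it parametrizes the rank one torsion-free sheaves on $\Gamma$ of Euler characteristic $\chi$, all of which are stable. We use three standard facts.

\begin{enumerate}[label=(M\arabic*)]
\item In each fibre of $M^\circ\to B^\circ$ the line bundles are dense, and $\pi$ is smooth at every line bundle. The groups $\Pic^0(\Gamma)$ form a smooth group scheme $G\to B^\circ$, with Lie algebras $H^1(\Gamma,\cO_\Gamma)$, which acts on $M^\circ$ by tensor product \cite{AIK,AK}.
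\item The variety $M^\circ$ is smooth, $T_FM=\Ext^1_S(F,F)$, and $\sigma(v,v')=\int_S\sigma_S\wedge\tr(v\circ v')$ is a symplectic form on it \cite{Muk}, \cite[Ch.~10]{HL}.
\item The fibres of $\pi$ over smooth curves are Lagrangian \cite{Bea91}.
\end{enumerate}

By (M1), and because smooth maps are open, the union of the fibres over smooth curves is dense in $M^\circ$.

\subsection{The infinitesimal action}

For $F\in M^\circ$ with support $\Gamma$ and $a\in H^1(\Gamma,\cO_\Gamma)$, let $a_F\in T_FM$ be the image of $a$ under the differential of the orbit map $\Pic^0(\Gamma)\to M$, $N\mapsto N\otimes F$.

\begin{lemma}\label{LemPairing}
For each $\Gamma\in B^\circ$ there is a perfect pairing $\langle\ ,\ \rangle\colon H^1(\Gamma,\cO_\Gamma)\times T_\Gamma B\to\CC$ such that
\begin{equation}\label{EqPairing}
\sigma(a_F,v)=\langle a,d\pi(v)\rangle
\end{equation}
for all $F\in M^\circ$ with support $\Gamma$, all $a\in H^1(\Gamma,\cO_\Gamma)$ and all $v\in T_FM$.
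\end{lemma}

\begin{proof}
Over a small analytic neighbourhood $W$ of $\Gamma$, choose a section $e\colon W\to M^\circ$ of $\pi$ such that $E=e(\Gamma)$ is a line bundle. Put $\langle a,w\rangle=\sigma(a_E,de(w))$.

Extend $a$ to a section of the vector bundle $\Lie G$ over $W$. It generates a vertical vector field $\xi$ on $M^\circ|_W$. Let $\theta$ be the holomorphic $1$-form $\sigma(\xi,\cdot)$. If $b\in W$ is a smooth curve, then $\theta$ kills the vectors tangent to the fibre $M_b$, by (M3). Along $M_b$ we can therefore write $\theta_F=\lambda(F)\circ d\pi$ for a holomorphic map $\lambda\colon M_b\to T_b^\vee B$. Since $M_b$ is compact and connected, $\lambda$ is constant, and evaluation at $e(b)$ gives $\lambda=(e^*\theta)_b$. Thus $\theta=\pi^*e^*\theta$ on a dense subset of $M^\circ|_W$, hence everywhere. Over $\Gamma$ this equality is \eqref{EqPairing}.

If $\langle a,\cdot\rangle=0$, then $a_E=0$ by \eqref{EqPairing} and the nondegeneracy of $\sigma$. As $E$ is invertible on $\Gamma$, this forces $a=0$. Both spaces have dimension $g$, so the pairing is perfect.
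\end{proof}

\begin{lemma}\label{LemSign}
Let $\iota$ be an involution of $S$ with $\iota^*\sigma_S=-\sigma_S$ which preserves a curve $\Gamma\in B^\circ$. If $w\in T_\Gamma B$ is fixed by the induced involution of $B$, then $\langle\iota^*a,w\rangle=-\langle a,w\rangle$ for all $a\in H^1(\Gamma,\cO_\Gamma)$.
\end{lemma}

\begin{proof}
The involution $\iota_M\colon F\mapsto\iota^*F$ of $M^\circ$ covers that of $B$, and its differential sends $a_F$ to $(\iota^*a)_{\iota^*F}$. By the formula in (M2), $\iota_M^*\sigma=-\sigma$. Lift $w$ to $v\in T_EM$ at a line bundle $E$. Then $d\iota_M(v)$ also lifts $w$, so
\[
\langle\iota^*a,w\rangle=\sigma\bigl(d\iota_M(a_E),d\iota_M(v)\bigr)=-\sigma(a_E,v)=-\langle a,w\rangle .\qedhere
\]
\end{proof}

\section{Lagrangian subfibrations by Jacobians and Prym varieties}\label{SecSub}

Let $U$ be a smooth variety and $i\colon U\to B^\circ$ a locally closed embedding. Let $\cC\to U$ be a smooth projective family of connected curves $C_u$, and $\nu\colon\cC\to S$ a morphism whose restriction $\nu_u$ to each $C_u$ is the normalization of the curve $i(u)$. Taking $\chi=\chi(\cO_{C_u})$, we get a map over $i$,
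\[
f\colon\Pic^0_U(\cC)\to M^\circ,\qquad (u,L)\mapsto(\nu_u)_*L .
\]
It is a morphism: the map $\cC\to S\times U$ is finite, so pushing forward along it preserves flatness over the base and commutes with base change.

We consider an abelian scheme $\rho\colon\cA\to U$ of one of two kinds.
\begin{enumerate}[label=(\alph*)]
\item $\cA=\Pic^0_U(\cC)$.
\item The map $\nu$ intertwines an involution $\iota$ of $\cC$ over $U$ with an anti-symplectic involution $\iota$ of $S$, and $\cA\subset\Pic^0_U(\cC)$ is the relative Prym variety, that is, the identity component of $\ker(1+\iota^*)$. Its Lie algebra at $u$ is the $(-1)$-eigenspace of $\iota^*$ on $H^1(C_u,\cO_{C_u})$.
\end{enumerate}

\begin{theorem}\label{ThmCriterion}
In either case, suppose that the fibres of $\rho$ have dimension $\dim U$. Then $\omega\coloneqq(f|_\cA)^*\sigma$ is symplectic, the fibres of $\rho$ are Lagrangian, and $f|_\cA$ is a locally closed embedding.
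\end{theorem}

\begin{proof}
Fix $(u,L)\in\cA$. Write $C=C_u$, $\Gamma=i(u)$, $\nu\colon C\to\Gamma$ and $F=\nu_*L$. Let $T$ be the tangent space of $\cA$ at $(u,L)$, and let $K=\ker d\rho$, which we identify with $\Lie\cA_u\subset H^1(C,\cO_C)$.

\textbf{First step: the fibres are isotropic.}
The projection formula $\nu_*(\nu^*N\otimes L)=N\otimes F$ gives $df(\nu^*a)=a_F$. So by Lemma \ref{LemPairing},
\begin{equation}\label{EqOmega}
\omega(\nu^*a,v)=\langle a,di(d\rho(v))\rangle
\end{equation}
for all $v\in T$ and all $a\in H^1(\Gamma,\cO_\Gamma)$ with $\nu^*a\in K$. The map $\nu^*\colon H^1(\Gamma,\cO_\Gamma)\to H^1(C,\cO_C)$ is onto, because $\nu_*\cO_C/\cO_\Gamma$ has finite support. Hence $K$ is isotropic, and $\omega$ induces a linear map $\varphi\colon T/K\to K^\vee$.

\textbf{Second step: $\omega$ is nondegenerate.}
Let $v\in T\smallsetminus K$. Since $i$ is an immersion, $w=di(d\rho(v))$ is nonzero. Choose $a$ with $\langle a,w\rangle\neq0$. In case (a) we have $\nu^*a\in K$. In case (b) the involution of $B$ fixes $i(U)$ pointwise, so it fixes $w$, and Lemma \ref{LemSign} gives
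\[
\langle a-\iota^*a,w\rangle=2\langle a,w\rangle\neq0 .
\]
After replacing $a$ by $a-\iota^*a$ we again have $\nu^*a\in K$. In both cases \eqref{EqOmega} shows that $\varphi(v)\neq0$. So $\varphi$ is injective, and it is bijective because $\dim T/K=\dim U=\dim K$. A vector in the kernel of $\omega$ lies in $K$ by the injectivity of $\varphi$, and is then zero by its surjectivity.

\textbf{Third step: $f|_\cA$ is an embedding.}
Its differential is injective, since $\omega$ is nondegenerate. It is injective on points. Indeed, the support of $F$ determines $u$, and any $\cO_\Gamma$-linear isomorphism $\nu_*L\simeq\nu_*L'$ is $\nu_*\cO_C$-linear, as one checks on the dense open set where $\nu$ is an isomorphism. Finally, $\cA\to M^\circ|_{i(U)}$ is proper, because $\cA$ is proper over $U\simeq i(U)$. It is therefore a closed embedding.
\end{proof}

\section{Cubic fourfolds containing a plane: the setup}\label{SecSetup}

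Let $X\subset\PP^5$ be a smooth cubic fourfold containing a plane $P$. The $3$-spaces $\Lambda_y\supset P$ are indexed by $y\in\PP^2$, and $X\cap\Lambda_y=P\cup Q_y$ for a quadric surface $Q_y$. Let $D_6\subset\PP^2$ be the discriminant sextic. \textit{We assume that $D_6$ is smooth.} This holds for general $(X,P)$, and has the following classical consequence (see \cite[\S1]{Voi} or \cite[\S6.1]{Huy} for both statements).

\begin{enumerate}
\item[(Q)] The singular $Q_y$ have rank $3$. The scheme $\widetilde F$ of pairs $(y,\ell)$, with $\ell$ a line in $Q_y$, has Stein factorization $\widetilde F\xrightarrow{\alpha}S\xrightarrow{p}\PP^2$, where $p$ is the K3 double cover branched along $D_6$. For $y\notin D_6$, the two points of $p^{-1}(y)$ correspond to the two rulings of $Q_y$.
\end{enumerate}

Put $H_S=p^*\cO(1)$, so that $|5H_S|\simeq\PP^{26}$. The covering involution $\iota$ is anti-symplectic, since $\PP^2$ has no nonzero holomorphic $2$-form.

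Let $H$ be a hyperplane with $Y_H=X\cap H$ smooth. A smooth cubic threefold contains no plane, so $P\cap H$ is a line. Projection from this line is a conic bundle with fibres $Q_y\cap H$. Let $D_H$ be its discriminant quintic, and let $C_H$ be the scheme of pairs $(y,\ell)$ with $\ell$ a line in $Q_y\cap H$. Passing to the residual line defines an involution $\iota$ of $C_H$. We recall Mumford's description of the intermediate Jacobian (\cite[App.~C]{CG}, \cite[Prop.~1.2, Prop.~1.5, Thm.~2.1]{Bea77}).

\begin{enumerate}
\item[(C)] The curve $D_H$ is singular exactly at the points $y$ for which $Q_y\cap H$ is a double line. If there is no such point, then $C_H\to D_H$ is a connected \'etale double cover, and the Abel--Jacobi map induces an isomorphism $J(Y_H)\simeq\Prym(C_H/D_H)$.
\end{enumerate}

Let $\cU\subset(\PP^5)^\vee$ be the open set where $Y_H$ and $D_H$ are smooth. Over $\cU$ the covers form a smooth family $\cC\to\cD$, and the isomorphisms in (C) identify the intermediate Jacobian fibration $\cJ\to\cU$ with $\Prym_\cU(\cC/\cD)$; see also \cite[\S5]{LSV}. The curves $D_H$ and $C_H$ have genus $6$ and $11$. Thus $\chi(\cO_{C_H})=-10$, and the Prym varieties have dimension $5$.

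\begin{theorem}\label{ThmMain}
The set $\cU$ is nonempty, and there is a commutative square
\[
\begin{tikzcd}
\cJ\simeq\Prym_\cU(\cC/\cD) \ar[r,"f"] \ar[d] & M\coloneqq M_S(0,5H_S,-10) \ar[d,"\pi"] \\
\cU \ar[r,"i"] & {|5H_S|}
\end{tikzcd}
\]
with the following properties:
\begin{enumerate}[label=(\roman*)]
\item both vertical maps are Lagrangian fibrations;
\item $f$ and $i$ are locally closed embeddings;
\item $f(\cJ)$ is smooth and contained in $M^\circ$, the restriction of $\sigma$ to it is symplectic, and $f(\cJ)\to i(\cU)$ is a Lagrangian fibration for this form.
\end{enumerate}
\end{theorem}

\subsection{In coordinates}\label{SecCoord}

Choose coordinates $t=(t_0,t_1,t_2)$ and $x=(x_0,x_1,x_2)$ on $\PP^5$ with $P=\{x=0\}$. The equation of $X$ can be written
\[
\sum_{0\leq m,n\leq 2}q_{mn}(x)\,t_mt_n+2\sum_{0\leq m\leq 2}q_{m3}(x)\,t_m+q_{33}(x)=0 ,
\]
where $q=(q_{mn})$ is a symmetric $4\times4$ matrix of forms of degrees $1+d_m+d_n$, with $(d_0,\dots,d_3)=(0,0,0,1)$. For $y=[x]$ we have $\Lambda_y=\{(t:sx)\}$, and $q(x)$ is the matrix of $Q_y$ in the coordinates $(t,s)$. So $D_6$ has equation $\Delta=\det q$.

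A linear form $h=h_0t_0+h_1t_1+h_2t_2+l(x)$ restricts to $\Lambda_y$ with column vector of coefficients $\vec h=(h_0,h_1,h_2,l(x))^T$. Let $q^*$ be the adjugate of $q$; its entries have degrees $5-d_m-d_n$. Then
\[
\beta(h,k)\coloneqq\vec h^{\,T}q^*\,\vec k\ \in H^0(\PP^2,\cO(5))
\]
is symmetric and bilinear in the linear forms $h$ and $k$.

If $H=\{h=0\}$ and $Y_H$ is smooth, then
\begin{equation}\label{EqQuintic}
D_H=\{\beta(h,h)=0\}.
\end{equation}
Indeed, another choice of the coordinates $t$ replaces $q$ and $\vec h$ by $R^TqR$ and $R^T\vec h$, for a matrix $R(x)$ of constant nonzero determinant, and so multiplies $\beta$ by $(\det R)^2$. Since $P\not\subset H$, we may thus assume $h=t_0$. Then $\beta(h,h)=\det(q_{mn})_{1\leq m,n\leq3}$, which is the discriminant of the conic $Q_y\cap H$.

\subsection{The general hyperplane}

\begin{lemma}\label{LemNonempty}
The open set $\cU$ is nonempty.
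\end{lemma}

\begin{proof}
No plane section of a smooth quadric surface is a double line, and a quadric of rank $3$ has a one-parameter family of such sections. So the planes in some $\Lambda_y$ which cut $Q_y$ in a double line form a family of dimension at most $2$. Each lies in a $\PP^2$ of hyperplanes. By (C), the hyperplanes with $Y_H$ smooth and $D_H$ singular form a set of dimension at most $4$. The general $Y_H$ is smooth by Bertini's theorem.
\end{proof}

\section{Proof of Theorem \ref{ThmMain}}\label{SecProof}

\subsection{The map \texorpdfstring{$i$}{i}}

\begin{lemma}\label{LemBeta}
If $\beta(h,k)=0$, then $h=0$ or $k=0$.
\end{lemma}

\begin{proof}
The ring $\CC[x]/(\Delta)$ is a domain, because the plane curve $D_6$ is smooth. Over its fraction field $q$ is singular, so $q^*$ is symmetric of rank at most one, say $q^*=c\,zz^T$ for a scalar $c$ and a column vector $z$. If $\beta(h,k)=c\,(z^T\vec h)(z^T\vec k)$ vanishes, then one of $q^*\vec h$ and $q^*\vec k$, say the first, vanishes modulo $\Delta$. Its entries have degree at most $5$, whereas $\deg\Delta=6$. So $q^*\vec h=0$ over $\CC[x]$, and $\Delta\vec h=qq^*\vec h=0$.
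\end{proof}

\begin{proposition}\label{PropEmbedding}
The formula $[h]\mapsto[\beta(h,h)]$ defines a closed embedding $(\PP^5)^\vee\to|\cO_{\PP^2}(5)|$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{LemBeta} three times. The map is everywhere defined, since $\beta(h,h)\neq0$ for $h\neq0$. If $[h]$ and $[k]$ have the same image, rescale $k$ so that $\beta(h,h)=\beta(k,k)$. Then $\beta(h-k,h+k)=0$, so $k=\pm h$. If the differential at $[h]$ kills the class of $k$, then $\beta(h,k)=c\,\beta(h,h)$ for some $c\in\CC$. Then $\beta(h,k-ch)=0$, so $k\in\CC h$ and the tangent vector is zero.
\end{proof}

Composing with the linear embedding $p^*\colon|\cO_{\PP^2}(5)|\to|5H_S|$, we obtain a closed embedding $i\colon(\PP^5)^\vee\to|5H_S|$. By \eqref{EqQuintic}, it sends $H\in\cU$ to the curve $\Gamma_H\coloneqq p^{-1}(D_H)$.

\subsection{The map \texorpdfstring{$f$}{f}}

Following \cite[\S5]{Mat}, define $\nu\colon\cC\to S$ by $(H,y,\ell)\mapsto\alpha(y,\ell)$.

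\begin{lemma}\label{LemNormalization}
For $H\in\cU$, the curve $\Gamma_H$ is integral and $\nu_H\colon C_H\to\Gamma_H$ is its normalization. Moreover $\nu\circ\iota=\iota\circ\nu$.
\end{lemma}

\begin{proof}
The set $D_H\cap D_6$ is finite, as $D_6$ is irreducible of degree $6$. For $y\in D_H\smallsetminus D_6$, the two lines of $Q_y\cap H$ are distinct and meet, so they belong to different rulings. Thus over $D_H\smallsetminus D_6$ the map $\nu_H$ is an isomorphism of \'etale double covers. In particular it commutes with the involutions there, hence everywhere. Since $C_H$ is integral and $p$ is finite, $\Gamma_H$ is irreducible and generically reduced. Being a divisor on a smooth surface, it is integral. Finally $\nu_H$ is finite and birational, and $C_H$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
By Proposition \ref{PropEmbedding} and Lemma \ref{LemNormalization}, the data $(\cU,i,\cC,\nu)$ fall under case (b) of \S\ref{SecSub}, with $B=|5H_S|$, $\chi=-10$ and $\cA=\Prym_\cU(\cC/\cD)$. The fibres of $\cA$ have dimension $5$, and so does $\cU$ by Lemma \ref{LemNonempty}. Theorem \ref{ThmCriterion} gives (ii) and (iii), and shows that $\cJ\to\cU$ is a Lagrangian fibration for the symplectic form $f^*\sigma$. The map $\pi$ is a Lagrangian fibration by (M3). This proves (i).
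\end{proof}

\section{Complements and related works}\label{SecQuestions}

\subsection{About Theorem \ref{ThmCriterion}}

Prym fibrations inside Beauville--Mukai systems have been studied by Markushevich--Tikhomirov \cite{MT}, Arbarello--Sacc\`a--Ferretti \cite{ASF} and Brakkee et al.\ \cite{BCG}; see Sawon's survey \cite{Saw}. In those constructions the general curve is smooth, and the duality between opposite eigenspaces used in Lemma \ref{LemSign} is familiar. The idea of using normalizations of singular curves comes from \cite{Mat}.

Case (a) of Theorem \ref{ThmCriterion}, applied to the normalized universal curve over a smooth Severi variety of dimension $g-\delta$, is \cite[Thm.~3.4]{Mat}. Case (b) applies to the families of plane curves of degree $k$ in \cite[\S3.2]{Mat}, whose base and Prym varieties both have dimension $k(k-3)/2$. It gives the Lagrangian subfibration of \cite[Thm.~3.12]{Mat}. That theorem also describes the subfibration as part of a fixed locus, which we neither use nor reprove.

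\subsection{About Theorem \ref{ThmMain}}

Proposition \ref{PropEmbedding} answers both parts of \cite[Question~3]{Mat}: the map $H\mapsto D_H$ is injective and extends to $(\PP^5)^\vee$. Since $f$ is an embedding, Sacc\`a's hyperk\"ahler compactification of $\cJ$ \cite{Sac} is also one of $f(\cJ)$.

With a few more standard inputs, the condition that $D_H$ be smooth can be dropped. This is not needed for \cite[Thm.~4.2]{Mat}.

\begin{proposition}\label{PropAll}
Theorem \ref{ThmMain} holds over the locus $\cU'\supset\cU$ of all hyperplanes with $Y_H$ smooth, stability being taken with respect to $H_S$.
\end{proposition}

\begin{proof}
For $H\in\cU'$, the curves $D_H$ and $C_H$ are connected and at worst nodal, $\omega_{C_H}$ is the pullback of $\omega_{D_H}=\cO_{D_H}(2)$, and $\Prym(C_H/D_H)\subset\Pic^0(C_H)$ is an abelian fivefold \cite[Prop.~1.2, Prop.~1.5]{Bea77}, \cite[\S3]{BeaS}. The family $\cC\to\cU'$ is flat: it has one-dimensional fibres and is cut out by a section of a rank $3$ bundle in the smooth family of fourfolds $\{(y,\ell):\ell\subset\Lambda_y\cap H\}$. The relative Prym variety $\cA$ is open in the fixed locus of the involution $-\iota^*$ of the semi-abelian scheme $\Pic^0_{\cU'}(\cC)$, so it is smooth over $\cU'$. Its fibres are proper and connected, so it is an abelian scheme. The isomorphism $\cJ\simeq\cA$ extends from $\cU$ to $\cU'$, as does any homomorphism of abelian schemes over a dense open subset of a normal base \cite[Prop.~I.2.7]{FC}.

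The proof of Lemma \ref{LemNormalization} shows that $\Gamma_H=i(H)$ is reduced, and that $\nu_H$ is finite, equivariant and an isomorphism away from $D_6$. We claim that $F=(\nu_H)_*L$ is stable for $L\in\Pic^0(C_H)$. Its slope is $\chi(F)/(H_S\cdot\Gamma_H)=-1$. Its proper pure one-dimensional quotients are the pushforwards of $L|_Z$, for subcurves $\emptyset\neq Z\subsetneq C_H$. Such a $Z$ meets the complementary subcurve in $r>0$ points, and
\[
\chi(L|_Z)=\chi(\cO_Z)=\tfrac12\bigl(r-\deg\omega_{C_H}|_Z\bigr)>-H_S\cdot\nu_H(Z).
\]
This proves the claim.

Now let $M^\circ$ denote the stable sheaves with reduced support, and put $B^\circ=\pi(M^\circ)$. Facts (M1)--(M3) remain true. Indeed, Mukai's theorem covers all stable sheaves, line bundles on curves are unobstructed, and tensoring by a line bundle of multidegree zero preserves stability. Also, line bundles are dense among the simple rank one torsion-free sheaves on a connected reduced curve with planar singularities \cite[Thm.~2.3]{MRV}. Since $\iota$ preserves $H_S$, it acts on $M^\circ$, and Lemmas \ref{LemPairing} and \ref{LemSign} hold with the same proofs. So does Theorem \ref{ThmCriterion}: once $\cA$ is an abelian scheme mapping to $M^\circ$, its proof only requires each $\nu_u$ to be a finite birational map of reduced curves.
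\end{proof}

The fibration $\cJ\to\cU$ is also Lagrangian for the form of Donagi and Markman \cite{DM}. Neither \cite[Thm.~4.2]{Mat} nor Theorem \ref{ThmMain} compares the two forms.

\begin{question*}
Is $f^*\sigma$ a constant multiple of the Donagi--Markman form?
\end{question*}

\end{document}
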